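\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fct}[thm]{Fact}
\theoremstyle{definition}
\newtheorem*{dfn}{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\Aut}{Aut}
\newcommand{\mon}{\mathfrak C}
\newcommand{\N}{\mathbf N}
\newcommand{\KP}{\mathit{KP}}
\newcommand{\restr}{\mathord{\upharpoonright}}
\newcommand{\Er}{\mathrel{E}}
\newcommand{\wt}[1]{\widetilde{#1}}

\title{Smoothness of strong types via minimal flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Krupi\'nski and Rzepecki proved that a bounded, $F_\sigma$ equivalence relation which is orbital on types is non-smooth on every pseudo-closed, saturated set containing a class of infinite diameter. We prove this in a few lines, by applying the topological zero-one law to a minimal flow of global types. A similar argument with ultrafilters proves the extension to arbitrary bounded invariant relations, due to Krupi\'nski, Pillay and Rzepecki, without Ellis groups, the $\tau$-topology or compact groups. We also give short proofs of the other three main results of Krupi\'nski and Rzepecki.
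\end{abstract}

\maketitle

\section{Introduction}

\subsection{Preface}
This paper is about the fact that a smooth strong type on a complete type is type-definable. Our aim is to show that it needs nothing beyond the Baire category theorem and the existence of minimal flows.

Borel cardinalities of strong types were introduced in \cite{KPS13}. Kaplan, Miller and Simon \cite{KMS14} proved that a Lascar strong type of infinite diameter forces non-smoothness. Krupi\'nski and Rzepecki \cite{KR16} extended this to $F_\sigma$ relations which are orbital on types. Their proof follows \cite{KMS14}: it changes the metric using Newelski's theorem \cite{New03}, builds a suitable type from generic and proper formulas, and embeds $\mathbf E_0$. Kaplan and Miller \cite{KM14} independently obtained such an extension from a new criterion for embedding $\mathbf E_0$.

The assumptions of orbitality and of being $F_\sigma$ were removed in \cite{KPR18}. That proof, like its refinements in \cite{KR20,Rze18}, constructs a compact Hausdorff group from the $\tau$-topology on an Ellis group and transfers the problem to it. The construction also yields structural information about Galois groups, which we do not recover.

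We prove the following, where the numbering of \cite{KR16} is that of the 2014 preprint.
\begin{enumerate}
\item Theorem~\ref{thm:main} is the main theorem of \cite{KR16} (Theorem 3.2 there). Its proof uses only Lemma~\ref{lem:flow}(1),(2) and Lemma~\ref{lem:diam}. It involves no special type or model, no change of metric and no embedding of $\mathbf E_0$. Newelski's theorem is not assumed, and comes out as Corollary~\ref{cor:new}.
\item Theorem~\ref{thm:gen} is the stronger result \cite[Theorem 4.1]{KPR18}, with a proof of about a page.
\item Theorems~\ref{thm:unc}, \ref{thm:char} and \ref{thm:ext} contain the remaining main results of \cite{KR16} (Theorems 3.10, 4.8 and 5.2 there).
\end{enumerate}

Several ingredients are borrowed. Refuting smoothness by a zero-one law is classical (see \cite[Section 3.4]{BK96}). Lemma~\ref{lem:diam} is the covering argument from the proofs of Newelski's theorem in \cite{NP06,Pel08,Zam16}, stated for a non-meagre class in the language of flows introduced to the subject in \cite{New09}. Lemma~\ref{lem:act} is a version of the homomorphism from an Ellis semigroup to the Lascar Galois group in \cite{KPR18}. The proof of Theorem~\ref{thm:gen} imitates the arguments of Pettis (see \cite[Theorem 9.9]{Kec95}) and Miller \cite{Mil77} for topological groups. Our contribution is the observation that these category arguments work directly on a minimal flow, although it is in general neither metrisable nor a group.

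\subsection{Conventions}
We work in a monster model $\mon$ of a complete theory $T$, possibly many-sorted. A \emph{model} is a small elementary submodel of $\mon$, and tuples have small length. \emph{Definable}, \emph{type-definable} and \emph{invariant} mean over $\emptyset$, while \emph{pseudo-closed} means type-definable over some small set. We write $a\equiv b$ for equality of types over $\emptyset$.

For a set of tuples $Z$ and a model $M$, put $Z_M=\{\tp(b/M)\mid b\in Z\}$. If $Z$ is pseudo-closed, $S_Z(\mon)$ is the compact space of global types which contain a small partial type defining $Z$. Automorphisms preserving $Z$ setwise act on it by homeomorphisms. Restriction maps $S_Z(\mon)$ continuously onto $Z_M$, so $Z_M$ is closed.

Throughout, $E$ is a bounded invariant equivalence relation on a type-definable set $X$. A subset of $X$ is \emph{saturated} if it is a union of $E$-classes.

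\subsection{Preliminaries}
From topology we use that compact Hausdorff spaces are Baire, and that Borel sets in any topological space have the Baire property \cite[Section 8]{Kec95}. From model theory we use two standard facts, the second only for one clause of Theorem~\ref{thm:char}. Here $\equiv_{\KP}$ is the finest bounded type-definable equivalence relation on a given product of sorts.

\begin{fct}[see {\cite[Section 1]{CLPZ01}}]\label{fct:model}
Elements of $X$ with the same type over some model are $E$-equivalent.
\end{fct}

\begin{fct}[{\cite[Lemma 4.18]{LP01}}]\label{fct:kp}
Every bounded type-definable equivalence relation on the realisations of a complete type over $\emptyset$ contains the restriction of $\equiv_{\KP}$ to that set.
\end{fct}

\section{Framework}

\subsection{Classes of types and smoothness}
By Fact~\ref{fct:model}, all realisations of a type $p\in X_M$ lie in one $E$-class, which we denote by $[p]$. For $q\in S_X(\mon)$, put $[q]=[q\restr M]$. This is independent of $M$, since any two models lie in a third. Consequently,
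\[
[\sigma q]=\sigma[q]\qquad\text{for all }\sigma\in\Aut(\mon).
\]

\begin{dfn}
Let $T$, $M$ and the length of the tuples in $X$ be countable, and let $Y\subseteq X$ be pseudo-closed and saturated. Then $E\restr_Y$ is \emph{smooth} if there is a Borel map $f\colon Y_M\to 2^\N$ such that $f(p)=f(p')\iff[p]=[p']$. We call $f$ a \emph{reduction}.
\end{dfn}

The choice of $M$ is known to be irrelevant. We do not need this, as our proofs work for each $M$.

\subsection{Normal forms and orbital relations}
The next notions come from \cite{KR16}.

\begin{dfn}
A \emph{normal form} of $E$ is a sequence of partial types $\Phi_n(x,y)$ over $\emptyset$, defining an increasing sequence of subsets of $X^2$ with union $E$, such that
\[
d(a,b)=\min\{n\in\N\mid\ \models\Phi_n(a,b)\}
\]
is a metric on $X$, where $\min\emptyset=\infty$. Diameters are measured by $d$.
\end{dfn}

A relation with a normal form is $F_\sigma$, that is, a countable union of type-definable sets. Since $d$ is invariant, all classes contained in one complete type have the same diameter.

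\begin{dfn}
The relation $E$ \emph{refines type} if $a\Er b$ implies $a\equiv b$. It is \emph{orbital on types} if, for each $a\in X$, there is $\Gamma\leq\Aut(\mon)$ whose orbits on $[a]_\equiv$ are exactly the $E$-classes of elements of $[a]_\equiv$. (In particular, it then refines type.)
\end{dfn}

\subsection{Minimal flows}
Let a group $\Gamma$ act by homeomorphisms on a nonempty compact Hausdorff space. By Zorn's lemma, there is a minimal nonempty closed $\Gamma$-invariant subset $W$, called a \emph{minimal flow}. The translates of a nonempty open subset of $W$ cover $W$, because the complement of their union is closed and invariant. By compactness,
\begin{equation}\label{eq:cover}\tag{$*$}
\text{finitely many translates of any nonempty open subset of $W$ cover $W$.}
\end{equation}
The following consequences are standard.

\begin{lem}\label{lem:flow}
Let $W$ be a minimal $\Gamma$-flow.
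\begin{enumerate}
\item Every $\Gamma$-invariant Borel map $W\to2^\N$ is constant on a comeagre set.
\item Let $F_0\subseteq F_1\subseteq\cdots$ be closed subsets of $W$ with non-meagre union, such that each translate of each $F_n$ lies in some $F_k$. Then $W=F_N$ for some $N$.
\item If $r\colon W\to W$ is continuous and commutes with $\Gamma$, then preimages of comeagre sets under $r$ are comeagre.
\end{enumerate}
\end{lem}

\begin{proof}
(1) A non-meagre invariant Borel set is comeagre in some nonempty open set, hence in $W$ by \eqref{eq:cover}. So each coordinate of the map is constant on a comeagre set. Intersect these countably many sets.

(2) Some $F_n$ has nonempty interior. Apply \eqref{eq:cover}.

(3) By minimality, $r$ is onto. Let $F$ be closed and nowhere dense. If $r^{-1}[F]$ had nonempty interior, finitely many of its translates would cover $W$. Then finitely many translates of $F$ would cover $r[W]=W$, which is impossible. So preimages of meagre sets are meagre.
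\end{proof}

\section{The non-smoothness theorems}

\subsection{The main theorem}

\begin{lem}\label{lem:diam}
Fix a normal form of $E$. Let $C$ be an $E$-class which is an orbit of $\Gamma\leq\Aut(\mon)$, and let $W\subseteq S_X(\mon)$ be a minimal $\Gamma$-flow. If $\{q\in W\mid[q]=C\}$ is non-meagre in $W$, then $C$ has finite diameter.
\end{lem}

\begin{proof}
For $b\in C$, consider the closed sets $F_n(b)=\{q\in W\mid q\vdash\Phi_n(x,b)\}$. Fix $a\in C$. Computing $[q]$ over a model containing $a$, we see that $\bigcup_nF_n(a)=\{q\in W\mid [q]=C\}$. For $\gamma\in\Gamma$, the distance $d(a,\gamma a)$ is finite, and the triangle inequality gives
\[
\gamma F_n(a)=F_n(\gamma a)\subseteq F_{n+d(a,\gamma a)}(a).
\]
By Lemma~\ref{lem:flow}(2), $W=F_N(a)$ for some $N$. As $W$ is $\Gamma$-invariant and $\Gamma a=C$, we get $W=F_N(b)$ for every $b\in C$. So for any $b,c\in C$, the partial type $\Phi_N(x,b)\cup\Phi_N(x,c)$ is consistent, whence $d(b,c)\leq2N$.
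\end{proof}

\begin{thm}\label{thm:main}
Let $T$ be countable, and let $X$ be a type-definable set of countable tuples. Assume that:
\begin{itemize}
\item $E$ is a bounded $F_\sigma$ equivalence relation on $X$, orbital on types,
\item $Y\subseteq X$ is pseudo-closed and saturated,
\item some class $[a]_E\subseteq Y$ has infinite diameter for some normal form of $E$.
\end{itemize}
Then $E\restr_Y$ is not smooth.
\end{thm}

\begin{proof}
Suppose $f\colon Y_M\to2^\N$ is a reduction. Replacing $Y$ by $Y\cap[a]_\equiv$ and restricting $f$, we may assume that $Y\subseteq[a]_\equiv$. Then all classes in $Y$ have infinite diameter, and they are orbits of a single group $\Gamma\leq\Aut(\mon)$.

Take a minimal $\Gamma$-flow $W\subseteq S_Y(\mon)$. Since $[\gamma q]=\gamma[q]=[q]$ for $\gamma\in\Gamma$ and $q\in W$, the Borel map $q\mapsto f(q\restr M)$ on $W$ is $\Gamma$-invariant. By Lemma~\ref{lem:flow}(1), it is constant on a comeagre set. Thus there is a class $C\subseteq Y$ with $[q]=C$ for comeagrely many $q\in W$. By Lemma~\ref{lem:diam}, $C$ has finite diameter, a contradiction.
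\end{proof}

The same lemma gives Newelski's theorem on diameters, in any language.

\begin{cor}[\cite{New03}]\label{cor:new}
Suppose $E$ refines type, and fix a normal form of $E$. Then a class $C$ is pseudo-closed if and only if it has finite diameter.
\end{cor}

\begin{proof}
If $C=[a]_E$ has diameter $N$, it is defined by $\Phi_N(x,a)$. Conversely, let $C$ be pseudo-closed. Its setwise stabiliser $\Gamma\leq\Aut(\mon)$ is transitive on $C$, because $E$ is invariant and refines type. Apply Lemma~\ref{lem:diam} to a minimal $\Gamma$-flow $W\subseteq S_C(\mon)$, noting that $[q]=C$ for every $q\in W$.
\end{proof}

\subsection{Arbitrary bounded invariant relations}
Nothing is now assumed about orbitality or normal forms. In place of global types we use ultrafilters, about which we recall the basics (see \cite[Chapters 3 and 4]{HS12}).

Let $H\leq\Aut(\mon)$, and let $\beta H\supseteq H$ be the compact space of ultrafilters on $H$. For a map $F$ from $H$ to a compact Hausdorff space, $u\mapsto\lim_{g\to u}F(g)$ is a continuous map from $\beta H$ onto the closure of $F[H]$. The product $uv$ of $u,v\in\beta H$ is determined by
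\[
\lim_{k\to uv}F(k)=\lim_{g\to u}\lim_{h\to v}F(gh)\qquad\text{for all such }F.
\]
The group $H$ acts on $\beta H$ by the homeomorphisms $v\mapsto gv$. Each map $u\mapsto uv$ is continuous and commutes with this action, so its image is the closure of $Hv$. In particular, if $W\subseteq\beta H$ is a minimal $H$-flow and $v\in W$, then $uv\in W$ for all $u\in\beta H$.

Fix a model $M$, enumerated by a tuple $m$. For $b\in X$ and $u\in\beta H$, put
\[
t(b,u)=\lim_{g\to u}\tp(g^{-1}b/M)\in X_M.
\]

\begin{lem}\label{lem:act}
The formula $[b]_E\cdot u=[t(b,u)]$ defines, for each $u\in\beta H$, an injective map $X/E\to X/E$. Moreover, $D\cdot(uv)=(D\cdot u)\cdot v$ for all $D\in X/E$ and $u,v\in\beta H$.
\end{lem}

\begin{proof}
Given $b,c\in X$, let $(b',c')$ realise $\lim_{g\to u}\tp(g^{-1}b,g^{-1}c/M)$. Then $b'\models t(b,u)$, $c'\models t(c,u)$ and $b'c'\equiv bc$. Hence $b\Er c$ if and only if $[t(b,u)]=[t(c,u)]$. So the map is well defined and injective.

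For the second part, take $b\in D$ and $c\models t(b,u)$. Let $(b',c',m')$ realise
\[
\lim_{g\to u}\lim_{h\to v}\tp(h^{-1}g^{-1}b,\ h^{-1}c,\ h^{-1}m/M).
\]
Then $b'\models t(b,uv)$ and $c'\models t(c,v)$. Automorphisms preserve types over $\emptyset$, so
\[
\tp(b'm')=\lim_{g\to u}\tp(g^{-1}b,m)=\tp(cm)=\tp(c'm'),
\]
where the middle equality holds by the choice of $c$. Thus $m'$ enumerates a model over which $b'$ and $c'$ have the same type. By Fact~\ref{fct:model}, $b'\Er c'$, which is the required identity.
\end{proof}

\begin{thm}\label{thm:gen}
Let $T$ be countable, and let $E$ be any bounded invariant equivalence relation on a type-definable set $X$ of countable tuples. Let $Y\subseteq X$ be pseudo-closed and saturated, and let $a\in Y$. If $E\restr_Y$ is smooth, then $E\restr_{[a]_\equiv}$ is type-definable.
\end{thm}

\begin{proof}
Intersecting $X$ and $Y$ with $[a]_\equiv$, we may assume that $X=[a]_\equiv$. Let $f\colon Y_M\to2^\N$ be a reduction. Put $C=[a]_E$, and let $H\leq\Aut(\mon)$ be the setwise stabiliser of $C$. Then $Ha=C$, so $u\mapsto t(a,u)$ maps $\beta H$ continuously onto the closure of $C_M$, which lies in $Y_M$. We will show that $C\cdot w=C$ for all $w\in\beta H$.

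Take a minimal $H$-flow $W\subseteq\beta H$. For $g\in H$ we have $C\cdot g=g^{-1}C=C$, so $C\cdot(gu)=C\cdot u$. Thus the Borel map $u\mapsto f(t(a,u))$ is $H$-invariant. By Lemma~\ref{lem:flow}(1), there are a class $D$ and a comeagre set $A\subseteq W$ with $C\cdot u=D$ for all $u\in A$.

Let $v\in W$. By Lemma~\ref{lem:flow}(3), applied to $u\mapsto uv$, there is $u\in A$ with $uv\in A$. Therefore
\[
D\cdot v=(C\cdot u)\cdot v=C\cdot(uv)=D.
\]
For $v\in A$ this gives $D\cdot v=D=C\cdot v$, so $D=C$ by injectivity. Hence $C\cdot v=C$ for all $v\in W$. Now let $w\in\beta H$ and $v\in W$. Since $wv\in W$, we have $(C\cdot w)\cdot v=C=C\cdot v$, and injectivity gives $C\cdot w=C$.

So every type in the closure of $C_M$ has class $C$, that is, $C_M$ is closed. Hence $C$ is defined by a partial type $\Psi(x,m)$. By invariance, $b\Er c$ holds if and only if there is $m'$ with $bm'\equiv am$ and $\models\Psi(c,m')$. This condition is type-definable.
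\end{proof}

\begin{rem}
By Theorem~\ref{thm:gen} and Corollary~\ref{cor:new}, Theorem~\ref{thm:main} remains true when ``orbital on types'' is weakened to ``refining type''.
\end{rem}

\subsection{The uncountable case}
For a space $K$, the \emph{sub-Vietoris topology} of \cite{KR16} on $\mathcal P(K)$ is generated by the sets $\{A\mid A\cap F=\emptyset\}$ with $F\subseteq K$ closed. We write $\mathbf E_0$ for eventual equality on $2^\N$. The construction below is the usual Cantor scheme, as in \cite{BK96,KMS14}. Running it among global types lets us choose the model at the very end.

\begin{thm}\label{thm:unc}
Let $T$ be arbitrary, let $X$ consist of tuples of length $\lambda$, and let $E$ be orbital on types. Let $Y\subseteq X$ be pseudo-closed and saturated, and suppose $[a]_E\subseteq Y$ has infinite diameter for some normal form. Let $\Gamma$ witness orbitality on $[a]_\equiv$, and put $Z=Y\cap[a]_\equiv$.

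Then there are a model $M$ of size $|T|+\lambda$ and a homeomorphic embedding $\phi\colon2^\N\to\mathcal P(Z_M)$, for the sub-Vietoris topology, such that:
\begin{enumerate}
\item each $\phi(\eta)$ is a nonempty closed $G_\delta$ subset of $Z_M$,
\item if $\eta\mathrel{\mathbf E_0}\eta'$, then $\gamma\phi(\eta)=\phi(\eta')$ for some $\gamma\in\Gamma$ preserving $M$ setwise,
\item if $\eta\neq\eta'$, then $\phi(\eta)\cap\phi(\eta')=\emptyset$,
\item if $\eta,\eta'$ are not $\mathbf E_0$-related, then $[p]\neq[p']$ for all $p\in\phi(\eta)$, $p'\in\phi(\eta')$.
\end{enumerate}
\end{thm}

\begin{proof}
Take a minimal $\Gamma$-flow $W$ in $K=S_Z(\mon)$. Let $R_n$ be the set of $(q,r)\in K^2$ for which $q(x)\cup r(y)\cup\Phi_n(x,y)$ is consistent. It is closed, and $(q,r)\in R_n$ implies $[q]=[r]$.

We choose $\gamma_n\in\Gamma$ and clopen sets $U_n\subseteq K$ meeting $W$, starting with $U_0=K$. Writing $\gamma_s=\gamma_0^{s(0)}\cdots\gamma_{n-1}^{s(n-1)}$ for $s\in2^n$, we require
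\begin{equation}\label{eq:scheme}\tag{$\dagger$}
U_{n+1}\cup\gamma_nU_{n+1}\subseteq U_n,\qquad
(\gamma_sU_{n+1}\times\gamma_t\gamma_nU_{n+1})\cap R_n=\emptyset\quad(s,t\in2^n).
\end{equation}
Given $U_n$ and $\gamma_0,\ldots,\gamma_{n-1}$, pick $q\in U_n\cap W$. The set
\[
B=\{r\in W\mid(\gamma_sq,\gamma_tr)\in R_n\text{ for some }s,t\in2^n\}
\]
is closed, and all its members have class $[q]$. This class has infinite diameter, so $B$ is nowhere dense in $W$ by Lemma~\ref{lem:diam}. As $\Gamma q$ is dense in $W$, there is $\gamma_n\in\Gamma$ with $\gamma_nq\in U_n\setminus B$. Since $R_n$ is closed, any sufficiently small clopen neighbourhood $U_{n+1}$ of $q$ satisfies \eqref{eq:scheme}.

By the L\"owenheim--Skolem theorem, there is a model $M$ of size $|T|+\lambda$ which is preserved by every $\gamma_n$ and contains the parameters of formulas defining the sets $U_n$. For $s\in2^n$, the set $\gamma_sU_n$ is then the preimage of a nonempty clopen set $V_s\subseteq Z_M$, and $V_{s0}\cup V_{s1}\subseteq V_s$. Put $\phi(\eta)=\bigcap_nV_{\eta\restr n}$.

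Compactness gives (1). If $\eta$ and $\eta'$ agree from $n$ on, then $\gamma_{\eta'\restr n}\gamma_{\eta\restr n}^{-1}$ maps $V_{\eta\restr k}$ onto $V_{\eta'\restr k}$ for all $k\geq n$, which gives (2). If $\eta(n)\neq\eta'(n)$, then \eqref{eq:scheme} shows that $d(b,c)>n$ whenever $\tp(b/M)\in\phi(\eta)$ and $\tp(c/M)\in\phi(\eta')$. This gives (3) and (4).

By (1) and (3), $\phi$ is injective. If $\phi(\eta)$ misses a closed set, then so does some $V_{\eta\restr n}$, so $\phi$ is continuous. Finally, $\eta$ extends $s$ if and only if $\phi(\eta)$ misses the closed set $Z_M\setminus V_s$, so $\phi$ is open onto its image.
\end{proof}

\section{Characterisation of smooth equivalence relations}
In this section, the theory, the model $M$ and the lengths of tuples are countable.

\subsection{Counterexamples}
One theory provides both examples that we need.

\begin{ex}\label{ex}
Let $T$ say that $P_1,P_2,\ldots$ are disjoint unary predicates, and that $R$ is an equivalence relation with two classes, each meeting every $P_k$ in an infinite set. This theory is complete and eliminates quantifiers. Its $1$-types over $\emptyset$ are the $P_k$ and $P_\infty=\mon\setminus\bigcup_kP_k$. Call the intersection of one of these types with an $R$-class a \emph{cell}. Every permutation of $\mon$ preserving all cells is an automorphism.

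(a) Lying in the same cell is a bounded, type-definable relation, orbital on types. It equals $\equiv_{\KP}$ on $\mon$, because two elements of a cell have the same type over any model omitting both. For $n\geq1$, let $\Phi_n(x,y)$ say that $x=y$, or that $x,y$ lie in one cell inside $P_1\cup\dots\cup P_n\cup P_\infty$. With equality as $\Phi_0$, this is a normal form for which the cells in $P_k$ have diameter $k$.

(b) Let the classes of $E$ be the sets $P_k$ for finite $k$, together with the two cells in $P_\infty$. Then $E$ is orbital on types. A normal form is obtained by letting $\Phi_n(x,y)$, for $n\geq1$, say that $x=y$, or that $x\Er y$ and $x\in P_1\cup\dots\cup P_n\cup P_\infty$. All classes have finite diameter. However, $E$ is not type-definable: the types of pairs in $P_k^2\setminus R$, which lie in $E$, converge to the type of a pair in $P_\infty^2\setminus R$, which does not.
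\end{ex}

\subsection{The characterisation theorem}

\begin{thm}\label{thm:char}
Suppose $E$ refines type (for instance, it is orbital on types), and fix a normal form of $E$. Consider the conditions:
\begin{enumerate}
\item the diameters of the classes have a common finite bound,
\item $E$ is type-definable,
\item $E$ is smooth,
\item every class has finite diameter (equivalently, is pseudo-closed).
\end{enumerate}
Then $(1)\Rightarrow(2)\Rightarrow(3)\Leftrightarrow(4)$. If $X$ is a single complete type, all four conditions are equivalent. If $E$ refines $\equiv_{\KP}$, then each of (2), (3), (4) is equivalent to $E={\equiv_{\KP}}\restr_X$.

Even for relations which are orbital on types, (3) does not imply (2), and (2) does not imply (1). The latter implication fails already for $E={\equiv_{\KP}}$.
\end{thm}

\begin{proof}
The two forms of (4) are equivalent by Corollary~\ref{cor:new}. Clearly (1) implies (2), and (2) implies that all classes are pseudo-closed. That (3) implies (4) is Theorem~\ref{thm:main} with $Y=X$, together with the remark after Theorem~\ref{thm:gen} if $E$ only refines type.

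Assume (4). The relation $[p]=[p']$ on $X_M$ is a countable union of compact sets, one for each $\Phi_n$. So for each clopen $U\subseteq X_M$, its saturation $U^*=\{p\mid[p]=[p']\text{ for some }p'\in U\}$ is $\sigma$-compact, hence Borel. Classes are closed in $X_M$, so any two are separated by one of the countably many sets $U^*$. The characteristic functions of these sets form a reduction, which gives (3).

On a single complete type all classes have the same diameter, so (4) implies (1). For general $X$, it follows that under (4) the restriction of $E$ to each complete type is type-definable. Then ${\equiv_{\KP}}\restr_X\subseteq E$ by Fact~\ref{fct:kp}. If $E$ also refines $\equiv_{\KP}$, the two relations are equal, and (2) holds.

The non-implications are witnessed by Example~\ref{ex}.
\end{proof}

\section{Application to definable group extensions}
In \cite[Theorem 5.2]{KR16}, the next statement is deduced from the uncountable non-smoothness theorem, under further assumptions. These include that $A$ is abelian, that $\wt H$ is normal of bounded index, and that a certain action is trivial. None of them is needed. The first two paragraphs of the proof reprove a theorem of Newelski \cite{New03}, which is also used in \cite{KR16}.

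\begin{thm}\label{thm:ext}
Let $\pi\colon\wt G\to G$ be a definable homomorphism of definable groups, with kernel $A$. Let $\wt H\leq\wt G$ be generated by type-definable sets $B_1,B_2,\ldots$. If $H=\pi[\wt H]$ and $\wt H\cap A$ are type-definable, then so is $\wt H$.
\end{thm}

\begin{proof}
Let $D_n$ be the set of products of at most $n$ elements of $B_1\cup\dots\cup B_n$ and their inverses, and put $C_n=\pi[D_n]$. These sets are type-definable and symmetric. They increase with $n$, and satisfy $C_kC_n\subseteq C_{k+n}$ and $H=\bigcup_nC_n$.

Let $H$ act on $S_H(\mon)$ by left translations, and take a minimal flow $W$. The closed sets $F_n=W\cap S_{C_n}(\mon)$ cover $W$, since the $C_n$ cover $H$ and are type-definable over $\emptyset$. Also, $hF_n\subseteq F_{k+n}$ for $h\in C_k$. By Lemma~\ref{lem:flow}(2), $W\subseteq S_{C_N}(\mon)$ for some $N$. For $h\in H$, we then have $W=hW\subseteq S_{hC_N}(\mon)$ as well, so $C_N\cap hC_N\neq\emptyset$. Hence $H=C_{2N}$.

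Thus every element of $\wt H$ has the same image under $\pi$ as some element of $D_{2N}$. Therefore $\wt H=D_{2N}\cdot(\wt H\cap A)$, which is type-definable.
\end{proof}

\end{document}
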